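\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfn}{\mathsf n}
\newcommand{\rh}{\widehat\rho}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\WF}{\mathrm{WF}}
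\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\smallskip\textit{\underline{Step #1:} #2.}}

\begin{document}

\title{Optimal loss of regularity at normally hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the loss of regularity in microlocal estimates at normally hyperbolic trapping on asymptotically stationary spacetimes. For the wave operator of an asymptotically Kerr metric with integrably decaying time derivative, the loss is logarithmic. For non-symmetric operators, possibly acting on vector bundles, it is bounded by a Lyapunov exponent of the subprincipal transport along the trapped set. The usual upper bound on the subprincipal symbol is replaced by a non-resonance condition, which covers every gap between the bands of resonances. The upper bounds also hold on closed manifolds. For scalar operators on spacetimes we prove matching lower bounds.
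\end{abstract}

\maketitle

\section{Introduction}\label{SI}

This paper has two parts. In \S\ref{SE} we bound from above the regularity that is lost when a solution of a pseudodifferential equation is propagated into a normally hyperbolic trapped set, and in \S\ref{SO} we bound it from below. The two bounds meet for waves on perturbations of Kerr black holes (\S\ref{SK}).

We begin with a scalar operator $P\in\Psi^m(X)$ on a closed manifold, with real principal symbol $p$. Suppose that its null-bicharacteristic flow has a trapped set $\Gamma$ as in Hintz \cite{H}. Thus $\Gamma$ has smooth unstable and stable manifolds $\Gamma^{u/s}$ of codimension one in $p^{-1}(0)$, with normal rates $w^{u/s}>0$; the precise assumptions are in \S\ref{SsES}. Let $\sfp_1$ be the rescaled principal symbol of $\frac1{2i}(P-P^*)$, and let $\Lambda=(1+\Delta)^{1/2}$. We study estimates
\begin{equation}\label{EqIEst}
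 \|B_0v\|_{H^s}\le C\bigl(\|\ell_1(\Lambda)B_1v\|_{H^s}+\|\ell(\Lambda)GPv\|_{H^{s-m+1}}+\|v\|_{H^{-N}}\bigr),
\end{equation}
where $B_0,B_1,G\in\Psi^0$ are microsupported near $\Gamma$, $B_0$ is elliptic at $\Gamma$, and $\WF'(B_1)\cap\Gamma^u=\emptyset$. The functions $\ell,\ell_1$ measure the loss relative to real principal type propagation. Hintz \cite{H} proved \eqref{EqIEst} with $\ell(\lambda)=\ell_1(\lambda)=\lambda$ under the threshold condition
\begin{equation}\label{EqIThr}
 \sup_\Gamma\sfp_1<\tfrac12\min\Bigl(\inf_\Gamma w^u,\ \inf_\Gamma w^s\Bigr).
\end{equation}
Let $\mu_-$ and $\mu_+$ be the limits, as the length tends to infinity, of the infimum and the supremum of $\int\sfp_1/\int w^u$ over orbit segments in $\Gamma$. Condition \eqref{EqIThr} implies $\mu_+<\frac12$. Write $L(\lambda)=\log(2+\lambda)$.

\begin{thm}\label{ThmI}
Suppose that $[\mu_-,\mu_+]$ contains none of the numbers $\frac12,\frac32,\frac52,\dots$. Then \eqref{EqIEst} holds
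\begin{enumerate}
\item with $\ell=\ell_1=\lambda^\mu$, for every $\mu>\max(\mu_+,0)$;
\item with $\ell=\ell_1=\lambda^\mu$, if $\mu>0$ and $\sfp_1\le\mu w^u$ on $\Gamma$;
\item with $\ell=L$ and $\ell_1=L^{1/2}$, if $\sfp_1\le0$ on $\Gamma$.
\end{enumerate}
\end{thm}

The full statement, Theorem~\ref{ThmE}, also covers vector bundles and trapping at future infinity. No assumption is made on the flow within $\Gamma$. At each excluded half-integer the estimate can fail for every polynomial loss (Example~\ref{ExRes}).

Now let $g=g_0+\tilde g$ be an asymptotically Kerr metric: $g_0$ is a subextremal Kerr metric, and $\tilde g$ is $O(t^{-\alpha})$ with all derivatives, for some $\alpha>0$. The trapped set $\Gamma$ lies at $t=\infty$, and $\nu_-\le\nu_+$ denote its minimal and maximal asymptotic expansion rates per unit of $t$. We use the norms $\|v\|_{s,r}=\|\Lambda^st^rv\|_{L^2}$ on spacetime and put $r^+=\max(r,0)$. The operator $B_1$ is now microsupported away from the part of the unstable manifold at $t=\infty$.

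\begin{thm}\label{ThmIKerr}
\leavevmode
\begin{enumerate}
\item Suppose $\pa_t\tilde g=O(t^{-\alpha'})$ with $\alpha'>1$. Then for all $s,r,N$,
\[
 \|B_0v\|_{s,r}\le C\bigl(\|L(\Lambda)^{\frac12+r^+}B_1v\|_{s,r}+\|L(\Lambda)^{1+r^+}G\Box_gv\|_{s-1,r}+\|v\|_{-N,r}\bigr).
\]
For $r\le0$, neither power of $L$ can be lowered. If $\alpha'=1$, resp.\ $0<\alpha'<1$, the estimate holds with the additional factor $L^C$, resp.\ $\exp(CL^{1-\alpha'})$.
\item Let $\gamma>0$ lie outside of $\bigcup_{k\in\N_0}(k+\frac12)[\nu_-,\nu_+]$. Then the analogous estimate for $e^{\gamma t}\Box_ge^{-\gamma t}$ holds with $\ell=\ell_1=\lambda^\mu$ for every $\mu>\gamma/\nu_-$, and for no $\mu<\gamma/\nu_-$.
\end{enumerate}
\end{thm}

The condition in part (1) holds if $\alpha>1$. It also holds for every $\alpha>0$ if $t\pa_t\tilde g=O(t^{-\alpha})$. In the generality of \cite{H}, a logarithmic loss is false even for operators that are symmetric in the limit $t\to\infty$ (Example~\ref{ExSlow}).

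The numerology can be read off from the model $P=D_t+xD_x-\frac i2+i\mu$. It has the solutions $x^ke^{(\mu-k-1/2)t}$, which explain the half-integers. A wave packet of frequency $\lambda$ spreads to unit scale in $x$ in time $\log\lambda$, and during this time it is amplified by $\lambda^\mu$. The proof follows this picture, with $D_x$ replaced by a first order operator $U$ whose symbol vanishes on $\Gamma^u$. We first show that nothing is lost if $Pv$ is regular under $k>\mu_+$ applications of $U$. For this we estimate $v,Uv,\dots,U^kv$ simultaneously, using one narrow cutoff. We then reduce to this case by solving away each dyadic piece of $Pv$ for exactly the time $\log\lambda$.

The closest earlier works are \cite{H} and Jia \cite{J}. For scalar operators satisfying \eqref{EqIThr}, Jia used a second microlocal calculus to reduce Hintz's loss to a fraction of a derivative. The fraction depends on the subprincipal symbol and is arbitrarily small in the symmetric case. In that range, Theorem~\ref{ThmI}(1) and its spacetime version overlap with \cite{J}. What we add are the endpoint estimates, the range beyond \eqref{EqIThr}, and the identification of the optimal exponent. Estimates with degenerate norms on non-stationary spacetimes are due to Hintz--Vasy \cite{HV} and Lindblad--Tohaneanu \cite{LT}. See \cite{H2} for a recent nonlinear application of trapping estimates.

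In the stationary, semiclassical setting, the logarithmic bound on the real axis is due to Wunsch--Zworski \cite{WZ} and, in greater generality, Nonnenmacher--Zworski \cite{NZ}. Its one-sided $\sqrt{\log}$ version is due to Burq--Zworski \cite{BZ} and Datchev--Vasy \cite{DV}. Dyatlov \cite[Theorem~2]{D} proved resolvent bounds between the $k$-th and $(k+1)$-st bands with a loss of $k+1$ derivatives, and noted that this loss can be improved. His result concerns scalar operators and assumes $r$-normal hyperbolicity for large $r$. Faure--Tsujii \cite{FT} found the analogous band structure for contact Anosov flows.

Several of our tools come from these papers. The use of $U$ and its powers is from \cite{D} and \cite{H}, and products of cutoffs and propagators over logarithmic times appear in \cite{NZ}. Lemma~\ref{LemmaLyap} is a classical construction in the spirit of \cite{SS,Le}. The lower bounds adapt the Ehrenfest time arguments of Bony--Burq--Ramond \cite{BBR} and Dyatlov--Waters \cite{DW}; an example with a $\sqrt{\log}$ lower bound is in \cite{D}.

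Some questions remain. We prove optimality only for scalar operators on spacetimes, and we do not claim that the factor $L^{r^+}$ is optimal. Inside the bands we only give counterexamples.

The paper is organized as follows.
\begin{itemize}
\item In \S\ref{SE}, we state and prove the general estimate, which contains Theorem~\ref{ThmI}.
\item In \S\ref{SO}, we prove the lower bounds and give the examples.
\item In \S\ref{SK}, we deduce Theorem~\ref{ThmIKerr}.
\end{itemize}

\section{Microlocal estimates at normally hyperbolic trapping}\label{SE}

\subsection{Setup and statement}\label{SsES}

Let $M$ be a closed manifold, or a spacetime $\R_t\times X$ with $X$ closed. In the first case, all conditions and terms involving $t$ are to be dropped. Fix a Riemannian metric and a Hermitian bundle $E$ with connection, all independent of $t$, and put $\Lambda=(1+\nabla^*\nabla)^{1/2}$.

We write $S^m$ and $\Psi^m$ for symbols and operators whose symbol estimates are uniform in $t$ \cite[\S3.2.1]{H}. We call them \emph{asymptotically stationary} if in $t\ge1$ they differ from a $t$-independent limit, denoted by a bar, by $t^{-\alpha}$ times an element of the same class. Microsupports are subsets of the cosphere bundle with a boundary attached at $t=\infty$. An operator is \emph{residual} if it maps $H^{-N}\to H^N$ for all $N$.

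Let $P\in\Psi^m(M;E)$ be classical and asymptotically stationary, with real scalar principal symbol $p$ and characteristic set $\Sigma$. Let $\Gamma$ be a compact submanifold of the cosphere bundle at $t=\infty$. We assume the following near $\Gamma$.
\begin{enumerate}[label=(P.\arabic*)]
\item There is a $t$-independent $\rh>0$, homogeneous of degree $-1$, with $H_{\bar p}\rh=0$. We put $\sfp=\rh^{\,m}p$ and $\sfH_p=\rh^{\,m-1}H_p$.
\item There are asymptotically stationary $\phi^u,\phi^s$, homogeneous of degree $0$, such that $\bar\sfp,\bar\phi^u,\bar\phi^s$ have independent differentials and common zero set $\Gamma$. On $\Sigma$ they satisfy $\sfH_p\phi^u=-w^u\phi^u$ and $\sfH_p\phi^s=w^s\phi^s$. On $\Gamma$ we have $w^{u/s}>0$ and $\rh^{-1}\{\phi^u,\phi^s\}>0$.
\item $\sfH_pt>0$ on $\Gamma$.
\end{enumerate}
These are the geometric hypotheses of \cite[Theorems~3.1 and 3.9]{H}. We put $\Gamma^{u/s}=\Sigma\cap\{\phi^{u/s}=0\}$, and we write $\bar\Gamma^u$ for the part of $\Gamma^u$ at $t=\infty$ (all of $\Gamma^u$ if $M$ is closed).

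Let $q$ be a Hermitian symbol and $Q=Q^*$ a quantization of it. Define $\cD q$ to be $\rh^{\,m-1}$ times the principal symbol of $i(P^*Q-QP)$. In a local orthonormal frame,
\[
 \cD q=\sfH_pq+\mathsf a^*q+q\mathsf a,\qquad \mathsf a+\mathsf a^*=2\sfp_1,
\]
where $\mathsf a$ is $-i$ times the rescaled subprincipal symbol of $P$. Thus $\cD q$ is the derivative of the form $q$ along solutions of the transport equation $\sfH_pe=\mathsf ae$ of \cite{De}. Parametrize the orbits in $\Gamma$ by the time $\theta$ of the vector field $\sfH_p/w^u$, and let $\cS_\theta$ be the resulting transport on $E|_\Gamma$. (Scalar phases play no role below.) By submultiplicativity, the limit
\[
 \mu_+=\lim_{\theta\to\infty}\theta^{-1}\log\sup_\Gamma\|\cS_\theta\|
\]
exists. Our replacement for \eqref{EqIThr} is the following.
\begin{enumerate}[label=(P.\arabic*),start=4]
\item There are no $k\in\N_0$ and $0\ne e\in E|_\Gamma$ with $\sup_{\theta\in\R}e^{-(k+1/2)\theta}|\cS_\theta e|<\infty$.
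\end{enumerate}
Letting $\theta\to-\infty$ shows that only those $k$ with $k+\frac12\le\mu_+$ matter. In particular, (P.4) follows from \eqref{EqIThr}. For scalar $P$, it follows from the hypothesis of Theorem~\ref{ThmI}.

For $v$ supported in $t\ge1$, put $\|v\|_{s,r}=\|\Lambda^st^rv\|_{L^2}$ and $\|v\|_{s,r;\ell}=\|\ell(\Lambda)\Lambda^st^rv\|_{L^2}$. Losses $\ell\ge1$ are always nondecreasing and satisfy $\ell(2\lambda)\le C\ell(\lambda)$. We consider
\begin{equation}\label{EqE}
 \|B_0v\|_{s,r}\le C\bigl(\|B_1v\|_{s,r;\ell_1}+\|GPv\|_{s-m+1,r;\ell}+\|v\|_{-N,r}\bigr)
\end{equation}
in the strong sense: finiteness of the right hand side implies that of the left hand side.

\begin{thm}\label{ThmE}
Assume {\rm(P.1)--(P.4)}. There are asymptotically stationary $B_0,B_1,G\in\Psi^0$, microsupported in any given neighborhood of $\Gamma$, with $B_0$ elliptic at $\Gamma$ and $\WF'(B_1)\cap\bar\Gamma^u=\emptyset$, such that the following holds for all $s,r,N$.
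\begin{enumerate}
\item The estimate \eqref{EqE} holds with $\ell=\ell_1=\lambda^\mu$ for every $\mu>\max(\mu_+,0)$.
\item Let $\mu\ge0$ and $\alpha'>0$. Suppose that some asymptotically stationary $q\in S^0$, homogeneous and positive definite near $\Gamma$, satisfies
\begin{equation}\label{EqEHyp}
 \cD q\le(2\mu w^u+Ct^{-\alpha'})q,\qquad|\sfH_p\log\rh|\le Ct^{-\alpha'}\qquad\text{on }\Gamma^u\cap\Gamma^s.
\end{equation}
Put $b(n)=(1+n)^{r^+}$ if $\alpha'>1$, $b(n)=(1+n)^{C'}$ if $\alpha'=1$, and $b(n)=\exp(C'n^{1-\alpha'})$ if $\alpha'<1$, with $C'$ large. Put $b=1$ if $M$ is closed. Then \eqref{EqE} holds with
\[
 \ell=\ell_1=\lambda^\mu\,b(L)\quad\text{if }\mu>0,\qquad\qquad \ell=L\,b(L),\ \ \ell_1=L^{1/2}\,b(L)\quad\text{if }\mu=0.
\]
\end{enumerate}
\end{thm}

If $\cD q\le2\mu w^uq$ on $\Gamma$, then \eqref{EqEHyp} holds with $\alpha'=\alpha$. Taking $q=1$ gives parts (2) and (3) of Theorem~\ref{ThmI}.

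\subsection{Normalization and Lyapunov forms}\label{SsEN}

Put $u=\rh^{-1}\phi^u$. On $\Sigma$ we have $\sfH_pu=-wu$, where $w=w^u+\sfH_p\log\rh$. Replace $P$ by $FPF$, where $F=F^*$ is elliptic with scalar symbol $(\rh^{\,m-1}/w)^{1/2}$. This makes $m=1$, and on $\Sigma$ it divides $\sfH_p$ and $\cD$ by $w$.

Next, conjugate $P$ by $\Op(\rh^{-s'})\la t\ra^r$, where $s'$ is the new Sobolev order. This adds $2H_p\log(\rh^{-s'}\la t\ra^r)\,q$ to $\cD q$, and it does not change $\cD$ on $\Gamma$. From now on we may therefore take $s=0$ and use the unweighted norms $\|\cdot\|_\sigma=\|\cdot\|_{H^\sigma}$. Condition \eqref{EqEHyp} becomes
\begin{equation}\label{EqEHyp2}
 \cD q\le2\bigl(\mu+r^+t^{-1}H_pt+Ct^{-\alpha'}\bigr)q,\qquad|H_p\log\rh|\le Ct^{-\alpha'}\qquad\text{on }\Gamma^u\cap\Gamma^s.
\end{equation}

Finally, put $x=\phi^s/H_u\phi^s$. With a new function $w^s$ and with $\mathsf r^{u/s}\in S^0$, we have near $\Gamma$
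\begin{equation}\label{EqENorm}
 H_pu=-u+\mathsf r^up,\qquad H_px=w^sx+\mathsf r^s\sfp,\qquad \sfc:=H_ux=1+O(x).
\end{equation}
On the invariant set $\Gamma^u\cap\Gamma^s$, the Jacobi identity gives $0=H_p\{u,x\}=(w^s-1)\{u,x\}$. Hence $w^s=1$ on $\Gamma$. We still have $H_{\bar p}\rh=0$ on the limiting characteristic set. We use the neighborhoods
\[
 \cU_\eps=\{|\phi^u|,|x|,|\sfp|<\eps,\ t>\eps^{-1}\}
\]
of $\Gamma$, and we fix $U=U^*\in\Psi^1$ with scalar principal symbol equal to $u$ near $\Gamma$.

\begin{lemma}\label{LemmaLyap}
\leavevmode
\begin{enumerate}
\item For $\mu>\mu_+$ there is a smooth positive definite form $q$ with $\cD q<2\mu q$ on $\Gamma$.
\item For $l\in\N_0$ there is a smooth Hermitian form $q_l$, possibly indefinite, with $\cD q_l-(2l+1)q_l<0$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $q(e)=\int_0^Te^{-2\mu\theta}|\cS_\theta e|^2d\theta$. Then $(\cD q-2\mu q)(e)=e^{-2\mu T}|\cS_Te|^2-|e|^2$, which is negative definite for large $T$.

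For (2), put $\cS'_\theta=e^{-(l+1/2)\theta}\cS_\theta$. By (P.4) and compactness, there is $T_0$ such that every $e$ satisfies $|\cS'_\theta e|\ge2|e|$ for some $|\theta|\le T_0$. Iterating gives times $\theta_n$ with $|\theta_{n+1}-\theta_n|\le T_0$ and $|\cS'_{\theta_n}e|\ge2^n|e|$. For $e\ne0$ this sequence is unbounded. Its first exit from $[-T,T]$ has index $n\ge T/T_0$ and lies within $T_0$ of $\pm T$. So for large $T$ we have $|\cS'_Te|^2+|\cS'_{-T}e|^2\ge3|e|^2$ for all $e$. The form
\[
 q_l(e)=\int_{-T}^0|\cS'_\theta e|^2d\theta-\int_0^T|\cS'_\theta e|^2d\theta
\]
then satisfies $(\cD q_l-(2l+1)q_l)(e)=2|e|^2-|\cS'_Te|^2-|\cS'_{-T}e|^2\le-|e|^2$.
\end{proof}

We extend these forms smoothly and $t$-independently off $\Gamma$. Since $b(L)=\lambda^{o(1)}$, Lemma~\ref{LemmaLyap}(1) reduces part (1) of Theorem~\ref{ThmE} to part (2), applied with a slightly smaller $\mu$.

Besides the symbol calculus, we use the sharp G\aa rding inequality for systems and Egorov's theorem \cite[\S\S18.1, 23.1]{Ho}, \cite[Chapters~VII--VIII]{T}; their proofs are uniform in $t$. Egorov's theorem is used in the following form. The operators $T(\theta)=e^{-i\theta P}$ form a group on each $H^\sigma$. For $A\in\Psi^{m'}$ and bounded $\theta$, both $T(-\theta)AT(\theta)$ and $T(\theta)^*AT(\theta)$ lie in $\Psi^{m'}$ modulo residual operators. They depend smoothly on $\theta$ and continuously on $A$, and they are microsupported in $\Phi_{-\theta}(\WF'(A))$, where $\Phi_\theta=e^{\theta H_p}$. If $A$ has scalar principal symbol $a$, the first has principal symbol $a\circ\Phi_\theta$. If $A$ has Hermitian principal symbol $q$, the second has principal symbol $e^{\theta\cD}q$.

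\subsection{A lossless estimate for regular forcing}\label{SsEL}

Fix an integer $k>\max(\mu_+,0)$.

\begin{prop}\label{PropL}
Given $N\ge1$, there is $\eps_1>0$ with the following property. Let $A,A'\in\Psi^0$ be microsupported in $\cU_{\eps_1}$, with $x\ne0$ on $\WF'(A')$. Then there is $B\in\Psi^0$, elliptic at $\Gamma$, such that $v=Av'$ and $Pv=f+A'f'$ imply
\[
 \|Bv\|_0\le C\cE,\qquad \cE:=\sum_{l\le k}\|U^lf\|_0+\|v'\|_{-N}+\|f'\|_{-N}.
\]
\end{prop}

\begin{proof}
\step1{equations for $v_l=U^lv$} By \eqref{EqENorm}, $(P-i)U=(U+R_1)P+R_0$ microlocally near $\Gamma$, with $R_0,R_1\in\Psi^0$. Since $[U,\Psi^0]\subset\Psi^0$, induction gives
\begin{equation}\label{EqLEq}
 (P-il)v_l=F_l:=U^lPv+\sum_{l'<l}\bigl(R'_{ll'}U^{l'}Pv+R_{ll'}v_{l'}\bigr),\qquad R_{ll'},R'_{ll'}\in\Psi^0,
\end{equation}
modulo residual operators applied to $v'$.

We prove the following claim by induction on $\sigma\in-\frac12\N_0$: there is $\delta_\sigma>0$ such that $v_0,\dots,v_k$ are microlocally in $H^\sigma$ on $\{|x|<\delta_\sigma\}$, with norms $O(\cE)$. This is trivial for $\sigma\le-N-k$, and the case $\sigma=0$ proves the proposition. Assume it for $\sigma-\frac12$.

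\step2{the commutant} Take $\psi\in C_c^\infty((-1,1))$ with $\psi\ge0$, $\psi=1$ near $0$, and $y\psi'(y)\le0$. Let $\delta<\delta_{\sigma-1/2}$ be so small that $|x|>\delta$ on $\WF'(A')$. For $\eta\in(0,1)$ put
\[
 a=\psi(x/\delta)\,\check a,\qquad \check a=\rh^{-\sigma}(1+\eta/\rh)^{-1}\chi_0,\qquad \Psi=\Op(a),\qquad \sfn_l=\|\Psi v_l\|_0,
\]
where $\chi_0$ is supported in $\cU_{\eps_1}$ and equals $1$ near $\WF'(A)$. Terms involving $d\chi_0$ are residual on $v$ and will be omitted. For $\eta>0$ the numbers $\sfn_l$ are finite and all pairings below are justified.

Constants are independent of $\eta$, and they depend on $\delta$ only where indicated. By the inductive hypothesis, an operator of order $2\sigma-1$ microsupported in $\supp a$ contributes $O_\delta(\cE^2)$ to a pairing of two of the $v_l$.

For $l<k$, let $q_l$ be as in Lemma~\ref{LemmaLyap}(2). Let $q_k$ be as in Lemma~\ref{LemmaLyap}(1) with $\mu=k$. Put $Q_l=\Psi^*\Op(q_l)\Psi$, with $\Op(q_l)$ symmetric. Then
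\[
 \la C_lv_l,v_l\ra=2\operatorname{Im}\la Q_l(P-il)v_l,v_l\ra,\qquad C_l:=i\bigl((P-il)^*Q_l-Q_l(P-il)\bigr).
\]
Commuting $\Psi$ through the operators $R_{ll'}$ in \eqref{EqLEq} gives
\begin{equation}\label{EqLForc}
 |\la C_lv_l,v_l\ra|\le C\sfn_l\sum_{l'<l}\sfn_{l'}+C_\delta\cE(\sfn_l+\cE).
\end{equation}
Writing $\psi=\psi(x/\delta)$, the principal symbol of $C_l$ is
\begin{equation}\label{EqLSymb}
 a^2\bigl(\cD q_l-2lq_l+O(|H_p\log\rh|)\bigr)+q_l\check a^2\,w^sx\,\pa_x(\psi^2)+q_l\check a^2\,\mathsf r^s\sfp\,\pa_x(\psi^2).
\end{equation}
The last term quantizes to $\Psi^{2\sigma-1}P$ modulo lower order. By \eqref{EqLEq}, $Pv_l$ is in $H^{\sigma-1/2}$ on $\supp a$, so this term contributes $O_\delta(\cE^2)$.

We choose $\eps_1$ so small that the strict inequalities of Lemma~\ref{LemmaLyap} persist uniformly on $\cU_{\eps_1}$, with room to absorb $w^s-1$ and the $H_p\log\rh$ term for all $\sigma\in[-N-k,0]$.

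\step3{the estimate for $l=k$} Since $q_k>0$ and $x\pa_x(\psi^2)\le0$, the first two terms of \eqref{EqLSymb} are bounded above by $-ca^2$. The sharp G\aa rding inequality and \eqref{EqLForc} give
\[
 \sfn_k\le C\sum_{l'<k}\sfn_{l'}+C_\delta\cE.
\]

\step4{the estimate for $l<k$} We use the identities $x\pa_x(\psi^2)=-\psi^2+\pa_x(x\psi^2)$ and $H_u(x\psi^2)=\sfc\,\pa_x(x\psi^2)$. Let $D=\Psi^*D'\Psi$, where $D'$ is symmetric with principal symbol $q_lw^s\sfc^{-1}x$, cut off to $|x|\le2\delta$. The principal symbol of $i[U,D]$ is $q_l\check a^2w^s\pa_x(x\psi^2)+O(\delta)a^2$. Apart from the last term of \eqref{EqLSymb}, the principal symbol of $C_l-i[U,D]$ is therefore
\[
 a^2\bigl(\cD q_l-(2l+w^s)q_l+O(|H_p\log\rh|)+O(\delta)\bigr)\le-ca^2
\]
for small $\delta$. The sign of $q_l$ is not used here. Moreover $\|D'g\|_0\le C\delta\|g\|_0+C_\delta\|g\|_{-1/2}$, so
\[
 |\la i[U,D]v_l,v_l\ra|\le2|\la D'\Psi v_{l+1},\Psi v_l\ra|\le C\delta\,\sfn_l\sfn_{l+1}+C_\delta\cE\sfn_l.
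\]
Together with \eqref{EqLForc}, this gives
\[
 \sfn_l\le C\delta\,\sfn_{l+1}+C\sum_{l'<l}\sfn_{l'}+C_\delta\cE.
\]

\step5{combining the estimates} Multiply the $l$-th estimate by $\delta^{l/2}$ and sum over $l\le k$. The result is
\[
 \sum_l\delta^{l/2}\sfn_l\le C\delta^{1/2}\sum_l\delta^{l/2}\sfn_l+C_\delta\cE.
\]
Fixing $\delta$ small, we get $\sfn_l\le C\cE$ uniformly in $\eta$. Letting $\eta\to0$ and using weak compactness proves the claim for $\sigma$.
\end{proof}

\subsection{Solving up to the Ehrenfest time}\label{SsEP}

Assume \eqref{EqEHyp2}. There are $C_0,c_0>0$ such that the following holds for all small $\eps$. We have $H_pt\ge c_0$ and $w^{u/s}\ge\frac34$ on $\cU_{C_0\eps}$, and $\Phi_\theta(\overline{\cU_\eps})\subset\cU_{C_0\eps}$ for $0\le\theta\le\frac32$. Since $e^{-3/4}<\frac12$, we also have
\begin{equation}\label{EqPFlow}
 \Phi_\theta(\overline{\cU_\eps}\cap\Sigma)\subset\cZ:=\Sigma\cap\cU_{C_0\eps}\cap\{|\phi^u|\le\tfrac\eps2,\ t\ge\eps^{-1}+c_0\},\qquad1\le\theta\le\tfrac32.
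\end{equation}
Put $\cW=\{|\phi^u|,|x|,|\sfp|<\frac34\eps,\ t>\eps^{-1}+\frac{c_0}2\}$. Note that $|x|\ge\frac34\eps$ on $\cZ\setminus\cW$.

\begin{prop}\label{PropP}
Let $\ell,\ell_1$ be as in Theorem~\ref{ThmE}(2). There are $A,A'\in\Psi^0$, microsupported in $\cU_{C_0\eps}$ and with $x\ne0$ on $\WF'(A')$, with the following property. If $K\in\Psi^0$ is microsupported in $\cW$ and $\ell(\Lambda)f\in L^2$, then there are $y,f_1,f_2$ with
\[
 PAy=Kf+f_1+A'f_2,\qquad \|y\|_0+\sum_{l\le k}\|U^lf_1\|_0+\|f_2\|_{-1}\le C\|\ell(\Lambda)f\|_0.
\]
If $\WF'(K)\cap\cZ=\emptyset$, this holds with $\ell_1$ in place of $\ell$.
\end{prop}

\begin{proof}
Let $I=\sum_j\Pi_j$ be a smooth dyadic partition of unity in $\Lambda$. Finitely many terms $-K\Pi_jf$ can be put into $f_1$, so we consider only large $j$. We write $\varepsilon_j$ for any quantity which is $O(2^{-cj})$ for some $c>0$.

\step1{the iteration} Let $0\le\chi\le1$ be supported in $\cU_\eps$ and equal to $1$ on $\cW$. Put $\Xi_j=\chi_\infty(2^{-j/2}\Lambda)$, where $0\le\chi_\infty\le1$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The operators $\Xi_j$ are bounded in $\Psi^0$ and are $O(2^{-j/4})$ in $\Psi^{1/2}$. For $\omega\in C_c^\infty((1,\frac32))$ put
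\[
 Y=\Op(\chi)\Xi_j,\qquad \Omega_\omega=\int\omega(\theta)T(\theta)\,d\theta,\qquad \cT_\omega=\Omega_\omega Y.
\]
Integration by parts gives $P\Omega_\omega=\Omega_\omega P=-i\Omega_{\omega'}$. Hence $\Omega_\omega$ is residual away from $\Sigma$, with bounds given by finitely many derivatives of $\omega$.

We take $J=\lceil j\log2\rceil$ steps. For $1\le n\le J$, put $\eta_n=\frac12(J+1-n)^{-2}$ if $\mu>0$, and $\eta_n=\frac12$ if $\mu=0$. In both cases
\begin{equation}\label{EqPEta}
 \mu\sum_n\eta_n\le C.
\end{equation}
Let $\omega_n\ge0$ be a fixed bump function, rescaled to have integral $1$ and support in $(1,1+\eta_n)$. Put
\[
 \cT_n^{(l)}=\cT_{e^{-l\theta}\omega_n},\qquad V_n=i\int\omega_n(\theta)\int_0^\theta T(\theta')\,d\theta'\,d\theta,
\]
so that $PV_n=I-\Omega_{\omega_n}$. Define
\[
 g_0=K\Pi_jf,\qquad g_n=\cT_n^{(0)}g_{n-1},\qquad y_j=\sum_{n=1}^JV_nYg_{n-1}.
\]
The sum for $Py_j$ telescopes:
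\begin{equation}\label{EqPTel}
 Py_j=g_0-g_J-\sum_{n=0}^{J-1}(I-Y)g_n.
\end{equation}

\step2{growth of products} Put $\sigma_0=k+2\mu+2$ and let $\sigma\in\{1,-1,-\sigma_0\}$. We claim that for $l\le k$ and $0\le n'\le n\le J$,
\begin{equation}\label{EqPProd}
 \|\cT_n^{(l)}\cdots\cT_{n'+1}^{(l)}\|_{H^\sigma\to H^\sigma}\le C\,b(n-n')\,e^{(\mu-l)(n-n')}.
\end{equation}
Put $d=n-n'$ and $\beta(t)=r^+t^{-1}+C_1t^{-\alpha'}$. We use the weight
\[
 q_*=q\,\rh^{-2\sigma}\exp\Bigl(2\int_t^{t+d}\beta+2C_1(y^u-y^s)\Bigr),\qquad y^u=\sqrt{(\phi^u)^2+j^{-2}},\quad y^s=\sqrt{x^2+j^{-2}}.
\]
Extend it to a global symbol with $c\le\rh^{\,2\sigma}q_*\le C\varpi^2$, where $\varpi=\exp\int_1^{1+d}\beta$. Its seminorms are $e^{o(j)}$.

Every point of $\cU_{C_0\eps}$ lies within $C(|\phi^u|+|x|+|\sfp|)$ of a point of $\Gamma^u\cap\Gamma^s$ with the same value of $t$. So \eqref{EqEHyp2} holds throughout $\cU_{C_0\eps}$ up to errors of this size. On the other hand,
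\[
 H_p(y^u-y^s)\le-\tfrac12(|\phi^u|+|x|)+Cj^{-1}+C|\sfp|,\qquad H_p\int_t^{t+d}\beta=\bigl(\beta(t+d)-\beta(t)\bigr)H_pt.
\]
For $C_1$ large we conclude that
\begin{equation}\label{EqPKappa}
 \cD q_*\le2\kappa q_*\ \text{ on }\ \cU_{C_0\eps}\cap\{|\sfp|\le C/j\},\qquad \kappa=\mu+Cj^{-1}+C\beta(1+d).
\end{equation}

Let $W=\Op(q_*^{1/2})$, and define a Hilbert norm by
\[
 \|g\|_*^2=\|Wg\|_0^2+2^{j/8}\|g\|_{\sigma-1/2}^2.
\]
G\aa rding's inequality gives $\|g\|_\sigma\le C\|g\|_*$ for large $j$. For $g'=\Xi_jg$ we have $\|g'\|_{\sigma-1/2}\le2^{-j/4}\|g\|_\sigma$. Since $\|\Xi_j\|_{L^2\to L^2}\le1$ and $\|[W,\Xi_j]\|_{H^\sigma\to L^2}\le\varepsilon_j$, we also have
\[
 \|Wg'\|_0\le\|Wg\|_0+\varepsilon_j\|g\|_\sigma,\qquad \|Wg'\|_0\le C\varpi\|g\|_\sigma.
\]

Let $\omega=e^{-l\theta}\omega_n$, whose derivatives are polynomially bounded in $j$. Split $\chi=\chi'+\chi''$, where $\chi'$ is $\chi$ times a cutoff to $|\sfp|\le1/j$. Then $\Op(\chi'')=PA_1+A_2$, with $A_1,A_2\in\Psi^{-1}$ having seminorms polynomial in $j$. Hence $\|\Omega_\omega\Op(\chi'')g'\|_*\le\varepsilon_j\|g\|_\sigma$.

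Since $p$ is conserved, \eqref{EqPKappa} applies along the orbits starting in $\supp\chi'$. It gives $(\chi')^2e^{\theta\cD}q_*\le e^{2\kappa\theta}q_*$ for $0\le\theta\le\frac32$. By Egorov's theorem and the sharp G\aa rding inequality,
\[
 \|WT(\theta)\Op(\chi')g'\|_0^2\le e^{2\kappa\theta}\|Wg'\|_0^2+e^{o(j)}\|g'\|_{\sigma-1/2}^2.
\]
Integrating in $\theta$, we obtain
\begin{equation}\label{EqPOne}
 \|\cT_n^{(l)}g\|_*\le\bigl(e^{\kappa(1+\eta_n)-l}+\varepsilon_j\bigr)\|g\|_*,\qquad \|\cT_n^{(l)}g\|_*\le C\varpi\|g\|_\sigma.
\end{equation}
Use the second bound for the first factor in \eqref{EqPProd} and the first bound for the others. The claim follows from \eqref{EqPEta}, $d\le j$, and $\varpi\,e^{Cd\beta(1+d)}\le Cb(d)$.

\step3{gain of regularity under $U$} By \eqref{EqENorm}, $u\circ\Phi_\theta-e^{-\theta}u$ is a multiple of $p$. So microlocally near $\supp\chi$,
\[
 T(-\theta)UT(\theta)=e^{-\theta}U+PR_\theta+R'_\theta,
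\]
with $R_\theta,R'_\theta\in\Psi^0$ smooth in $\theta$. Take the $l$-th power, and move all factors $P$ to the left and all factors $U$ to the right. We have $[P,U]\in\Psi^0U+P\Psi^0+\Psi^0$, and commutators of $P$ or $U$ with $\Psi^0$ lie in $\Psi^0$. So the reordering never increases the number of factors $U$ or $P$. Hence
\[
 U^lT(\theta)Y=e^{-l\theta}T(\theta)YU^l+\sum_{l'<l}\sum_{i\le l}T(\theta)P^iR_{ll'i}(\theta)U^{l'},
\]
where the $R_{ll'i}(\theta)$ are bounded on $H^\sigma$ with all their $\theta$-derivatives, uniformly in $j$. Integrate against $\omega_n$, and remove the powers of $P$ by integrating by parts. This gives
\[
 U^l\cT_n^{(0)}=\cT_n^{(l)}U^l+\sum_{l'<l}Z_{nll'}U^{l'},\qquad\|Z_{nll'}\|_{H^\sigma\to H^\sigma}\le C(J+1-n)^C.
\]

Put $e_j=2^{j\sigma}\|\Pi_jf\|_0$. We show by induction on $l\le k$ that
\begin{equation}\label{EqPU}
 \|U^lg_n\|_\sigma\le C\,b(J)\,e^{\mu n+l(J-n)}e_j.
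\end{equation}
For $l=0$ this is \eqref{EqPProd}. For $l\ge1$, apply Duhamel's formula to the recursion for $U^lg_n$. Since $\|U^lg_0\|_\sigma\le Ce^{lJ}e_j$, the initial term satisfies \eqref{EqPU} by \eqref{EqPProd}. By \eqref{EqPProd} and the inductive hypothesis, the source terms contribute at most
\begin{multline*}
 C\sum_{n'\le n}b(n-n')e^{(\mu-l)(n-n')}(J+1-n')^C\,b(J)e^{\mu n'+(l-1)(J-n')}e_j\\
 \le C\,b(J)e^{\mu n+l(J-n)}e_j\sum_{n'\le n}b(J-n')(J+1-n')^Ce^{-(J-n')}.
\end{multline*}
The last sum is bounded because $b$ is subexponential. This proves \eqref{EqPU}.

\step4{summation} For $\sigma=\pm1$, the bound \eqref{EqPU} gives
\begin{equation}\label{EqPDy}
 \|y_j\|_\sigma\le C\sum_{n<J}\|g_n\|_\sigma\le C\ell(2^j)e_j,\qquad \|U^lg_J\|_\sigma\le C\ell_1(2^j)e_j.
\end{equation}
If a sequence satisfies $\|z_j\|_{\pm1}\le2^{\pm j}c_j$, then $\|\Pi_{j'}z_j\|_0\le C2^{-|j-j'|}c_j$, and so $\|\sum z_j\|_0^2\le C\sum c_j^2$. Therefore $y=\sum y_j$ and $\sum_jU^lg_J$ satisfy the required bounds.

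It remains to treat the last sum in \eqref{EqPTel}. Write $I-Y=(I-\Op(\chi))+\Op(\chi)(I-\Xi_j)$. By \eqref{EqPU},
\[
 \|g_n\|_{-\sigma_0}\le e^{o(j)}2^{j(\mu-\sigma_0)}\|\Pi_jf\|_0.
\]
We have $\|I-\Xi_j\|_{H^{-\sigma_0}\to H^k}\le C2^{j(k+\sigma_0)/2}$. By the choice of $\sigma_0$, the terms $\Op(\chi)(I-\Xi_j)g_n$ are thus $\varepsilon_j\|\Pi_jf\|_0$ in $H^k$, and we put them into $f_1$.

The operator $(I-\Op(\chi))K$ is residual. By \eqref{EqPFlow}, the range of $(I-\Op(\chi))\cT_n^{(0)}$ is microlocalized in a fixed compact subset of $\cZ\setminus\cW$. Let $A'$ be microlocally the identity on this set. Then $(I-A')(I-\Op(\chi))\cT_n^{(0)}$ is residual, with bounds polynomial in $j$. So these errors also go into $f_1$, and what remains is $A'f_2$ with
\[
 f_2=-\sum_j\sum_{n<J}(I-\Op(\chi))g_n.
\]
The triangle inequality and \eqref{EqPDy} give $\|f_2\|_{-1}\le C\|\ell_1(\Lambda)f\|_0$, since $\ell\le L^{1/2}\ell_1$.

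Finally, let $A$ be microlocally the identity on $\bigcup_{0\le\theta\le3/2}\Phi_\theta(\overline{\cU_\eps})$. Then $(I-A)V_nY$ is residual, so $P(I-A)y$ can be absorbed into $f_1$ as well.

\step5{incoming data} Suppose that $\WF'(K)\cap\cZ=\emptyset$. We may assume $\mu=0$, since otherwise $\ell_1=\ell$. Only the bound on $y_j$ needs to be improved.

Now $\cT=\cT_n^{(0)}$ and $V=V_n$ do not depend on $n$. Thus $y_j=VYz_{J-1}$, where $z_0=g_0$ and $z_n=\cT z_{n-1}+g_0$. Use the norm $\|\cdot\|_*$ with $d=J$, for which $\|g_0\|_*\le C\varpi e_j$. By \eqref{EqPFlow}, the operator $K^*W^*W\cT$ is residual, with bounds $e^{o(j)}$. Hence $|\la\cT z,g_0\ra_*|\le\varepsilon_j\|z\|_*e_j$, and \eqref{EqPOne} gives
\[
 \|z_n\|_*^2\le(e^{3\kappa}+\varepsilon_j)\|z_{n-1}\|_*^2+C\varpi^2e_j^2.
\]
It follows that $\|y_j\|_\sigma\le CJ^{1/2}b(J)e_j\le C\ell_1(2^j)e_j$.
\end{proof}

\subsection{Proof of the estimate}

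\begin{proof}[Proof of Theorem~\ref{ThmE}]
It suffices to prove part (2), for large $N$.

\step1{small cutoffs} Take $\eps$ with $C_0\eps<\eps_1$. Let $\tilde A\in\Psi^0$ be microsupported in $\cW$, and microlocally the identity near
\[
 \{|\phi^u|,|x|,|\sfp|\le\tfrac\eps2,\ t\ge\eps^{-1}+c_0\}.
\]
Then $\WF'([P,\tilde A])$ is covered by the open sets $\{\sfp\ne0\}$, $\{x\ne0\}$, and
\[
 \mathcal I=\{|\phi^u|>\tfrac\eps2\}\cup\{t<\eps^{-1}+c_0\}.
\]
The set $\mathcal I$ is disjoint from $\cZ$ and from $\bar\Gamma^u$. Using a partition of unity, and elliptic regularity on the first set, we can write
\[
 P\tilde Av=KG'Pv+K_1B_1'v+K_2v+Rv.
\]
Here $R$ is residual, and $K,K_1,K_2\in\Psi^0$ are microsupported in $\cW$, $\cW\cap\mathcal I$, and $\cW\cap\{x\ne0\}$ respectively. The operators $G',B_1'\in\Psi^0$ are microsupported in $\cW$ and $\cW\cap\mathcal I$.

Apply Proposition~\ref{PropP} to $K$ with $f=G'Pv$, and to $K_1$ with $f=B_1'v$. Let $y$ be the sum of the two solutions. Then $\tilde Av-Ay$ satisfies the hypotheses of Proposition~\ref{PropL}, up to residual errors. Adding the bound on $\|y\|_0$, we obtain
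\[
 \|Bv\|_0\le C\bigl(\|\ell_1(\Lambda)B_1'v\|_0+\|\ell(\Lambda)G'Pv\|_0+\|v\|_{-N}\bigr)
\]
for some $B$ which is elliptic at $\Gamma$.

\step2{fixed cutoffs} The operators just found depend on $s,r,N$. Fix a small $\eps_0$, and take $\eps\ll\eps_0$ above. Let $B_0$ be elliptic at $\Gamma$ and microsupported in $\cU_{\eps_0}$, and let $G$ be elliptic on $\overline{\cU_{\eps_0}}$. Let $B_1$ be elliptic on the part of $\pa\cU_{\eps_0}$ where $|\phi^u|=\eps_0$ or $t=\eps_0^{-1}$, and microsupported away from $\bar\Gamma^u$.

A backward null-bicharacteristic starting in $\cU_{\eps_0}\setminus\bar\Gamma^u$ leaves $\cU_{\eps_0}$ through the elliptic set of $B_1$. One starting in $\bar\Gamma^u$ tends to $\Gamma$. Elliptic and real principal type estimates therefore bound $B_1'v$ in terms of $B_1v$ and $GPv$, and $B_0v$ in terms of $Bv$, $B_1v$, and $GPv$. These estimates hold with the weight $\ell_1$ too, because $\Psi^0$ and $T(\theta)$ are bounded on the corresponding space by interpolation. This proves \eqref{EqE}.
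\end{proof}

\begin{rmk}\label{RmkBack}
If $\mu_+<\frac12$, then Theorem~\ref{ThmE}(1) also holds when $\sfH_pt<0$ on $\Gamma$, with $\WF'(B_1)$ disjoint from all of $\Gamma^u$. The transport of $-P^*$ is the adjoint of that of $P$, so this reduces the loss in the backward estimate of \cite[Theorem~3.9]{H} to $\mu$ as well. Two changes in the proof are needed.

First, drop the conditions on $t$ from $\cZ$ and $\mathcal I$, and take $\beta=0$. The latter is possible for small $\eps$ because Lemma~\ref{LemmaLyap}(1) is a strict inequality. The errors $A'f_2$ and $K_2v$ are then microlocalized in $\{x\ne0\}\cup\{t<t_1\}$ for some $t_1$.

Second, in Proposition~\ref{PropL} take $k=1$, and take $q_0$ positive definite, from Lemma~\ref{LemmaLyap}(1) with $\mu=\frac12$. Multiply $a$ by a nondecreasing cutoff $\chi_1(t)$ supported in $t>t_1$, whose support shrinks at each inductive step. The new terms in the symbols are $q_l\psi^2\check a^2\,(H_pt+O(\delta))\,(\chi_1^2)'\le0$, and they can be dropped.
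\end{rmk}

\section{Optimality}\label{SO}

\begin{thm}\label{ThmO}
Let $M=\R\times X$, and let $P$ be a scalar operator satisfying {\rm(P.1)--(P.3)}. Suppose that the differential of the flow of $\sfH_p/w^u$ on $\Gamma$ is $O(e^{(1+\eps)|\theta|})$ for every $\eps>0$. Let $B_0,B_1,G\in\Psi^0$ be asymptotically stationary and microsupported sufficiently close to $\Gamma$, with $B_0$ elliptic at $\Gamma$ and $\WF'(B_1)\cap\bar\Gamma^u=\emptyset$. If \eqref{EqE} holds for some $s,r$ and all $N$, then
\[
 \ell(\lambda),\ \ell_1(\lambda)\ge\lambda^{\mu_+-o(1)},\qquad\lambda\to\infty.
\]
If $\sfp_1=0$ on $\Gamma$, then moreover $\ell\ge cL$ and $\ell_1\ge cL^{1/2}$.
\end{thm}

\begin{proof}
Translate a compactly supported test function by $t_1$, divide \eqref{EqE} by $t_1^r$, and let $t_1\to\infty$. This reduces us to stationary operators and $r=0$. We normalize as in \S\ref{SsEN} and take $P$ properly supported. We shall test \eqref{EqE} on a beam of frequency $h^{-1}$ which passes close to $\Gamma$. Fix $0<\vartheta<\delta<\frac12$, and let $\eps>0$ be so small that $\eps':=\delta-(1+\eps)\vartheta>0$.

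\step1{the ray} Over $\Gamma$, the differential $d\Phi_\theta$ preserves the flag formed by the span of $\pa_t$ and the radial vector field, the tangent space of the cone over $\R\times\Gamma$, and $T\Sigma$. It is bounded on the first space. On the three successive quotients its growth exponents are at most $1$, $1$, and $0$, by hypothesis, by \eqref{EqENorm}, and by conservation of $p$. So in a dilation invariant metric there is $\theta_0$ such that
\begin{equation}\label{EqOLip}
 \|d\Phi_{\pm\theta_0}\|\le\tfrac14e^{(1+\eps)\theta_0}\quad\text{near }\Gamma.
\end{equation}

Put $S'=\vartheta(1+2\eps)^{-1}\log(1/h)$. By subadditivity, there is $\zeta_0\in\Gamma$ with $\int_{-S'}^{S'}\sfp_1(\Phi_\theta\zeta_0)\,d\theta\ge2\mu_+S'$. Let $\zeta(\theta)$ be a null-bicharacteristic starting at distance $O(h^\vartheta)$ from $\zeta_0$, at a point where $t=0$, $\rh=1$, and $\phi^u=x=h^\vartheta$. Along it,
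\[
 \rh=1,\qquad\phi^u=h^\vartheta e^{-\theta},\qquad x\sim h^\vartheta e^\theta,
\]
where the last relation uses $|w^s-1|\le C(|\phi^u|+|x|)$. So there is $S=\vartheta\log(1/h)+O(1)$ such that for $S-3\le|\theta|\le S+8$ the ray lies outside of the microsupports of $B_0,B_1,G$, but still in the region where our assumptions hold. Since $t$ increases along the ray, we may regard functions of $\theta$ as functions of $t$.

Put $\cA(\theta)=\exp\int_0^\theta\sfp_1(\zeta(\theta'))\,d\theta'$. By \eqref{EqOLip}, the ray stays within a positive power of $h$ of the orbit of $\zeta_0$ for $|\theta|\le S'$. Hence
\begin{equation}\label{EqOAmp}
 \cA(S')\ge c\,e^{2\mu_+S'}\cA(-S').
\end{equation}
If $\sfp_1=0$ on $\Gamma$, then $|\sfp_1|\le C(|\phi^u|+|x|)$ is integrable along the ray, and $\cA\sim1$.

\step2{the beam} Near any point of $\Gamma$, Fourier integral operators conjugate $P$ microlocally to $D_{y_1}$ \cite[Proposition~26.1.3]{Ho}. Take a coherent state in the remaining variables. This gives a function $v_0$ of norm $\sim1$, defined for $\theta$ in a short fixed interval around $0$. It satisfies $Pv_0=O(h^\infty)$ and is semiclassically microlocalized within $Ch^\delta$ of the ray. By compactness of $\Gamma$, all bounds are uniform.

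For a cutoff $\varphi_0(t)$ equal to $1$ near $0$, write $P(\varphi_0v_0)=f_++f_-+O(h^\infty)$, with $f_\pm$ localized in $\pm t>0$. Define
\[
 v=\varphi_0v_0-i\int_0^{S+6}T(\theta)f_+\,d\theta+i\int_{-S-6}^0T(\theta)f_-\,d\theta.
\]
Then $Pv=T(S+6)f_++T(-S-6)f_-+O(h^\infty)$.

Put $r_n=Ch^\delta e^{(1+\eps)n\theta_0}$. By \eqref{EqOLip}, $\Phi_{\pm\theta_0}$ maps the $2r_n$-neighborhood of a short segment of the ray into the $\frac12r_{n+1}$-neighborhood of its image. This holds except during a bounded time at the two ends, which costs only a constant factor. Cutoffs to these neighborhoods form a bounded family in the semiclassical symbol class $S_\delta$.

Apply Egorov's theorem in $S_\delta$, for the fixed time $\theta_0$, a total of $O(\log(1/h))$ times. The accumulated errors are $O(h^\infty)$, since $\|T(\theta)\|_{H^\sigma\to H^\sigma}\le Ce^{C|\theta|}$. We find that $T(\theta)f_\pm$ is microlocalized within $Ch^{\eps'}$ of the corresponding segment of the ray. So $v$ is microlocalized in the $Ch^{\eps'}$-tube around the ray. Moreover $Pv=O(h^\infty)$ for $|\theta|\le S+4$, and $v=v_0+O(h^\infty)$ near $t=0$.

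\step3{the mass of the beam} Put $\tilde v=v/\cA$. The symbol of the skew-adjoint part of $\cA^{-1}P\cA$ is $O(h^{\eps'})$ in the tube. Likewise $H_p\varphi=\varphi'+O(h^{\eps'})$ there, for functions $\varphi(\theta)$ with bounded derivatives.

Let $\varrho\ge0$ be a bump function of integral $1$, supported in $(-1,1)$ and positive on $[-\frac12,\frac12]$. Put $m_n=\int\varrho(\theta-n)|\tilde v|^2$ for integers $|n|\le S$. Pair the equation for $\tilde v$ with $\varphi\tilde v$, where $\varphi$ has compact support and $\varphi'=\varrho(\theta)-\varrho(\theta-n)$, and take imaginary parts. This gives, for some $c>0$,
\[
 |m_n-m_0|\le Ch^c\sum_{|n'|\le S}m_{n'}+O(h^\infty).
\]
Here we used real principal type propagation to bound the mass in $|\theta|\le S+2$ by the sum on the right. The sum has $O(\log(1/h))$ terms, and $m_0\sim1$. Hence $m_n\sim1$ for all $n$. In other words, the norm of $v$ on a unit interval around $\theta$ is comparable to $\cA(\theta)$.

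\step4{testing the estimate} All functions below have frequency $\sim h^{-1}$, and the last term of \eqref{EqE} is negligible for large $N$. Let $\varphi$ be supported in $|\theta|\le S$ and equal to $1$ for $|\theta|\le S-1$.

First take $\varphi v$. Then $GP\varphi v=O(h^\infty)$. The operator $B_1$ sees only the part of the beam where $|\phi^u|\ge c$, that is, where $\theta\le-S+C$. So
\[
 \|B_1\varphi v\|_0\le C\cA(-S)\le Ch^{-C\eps}\cA(-S'),\qquad\|B_0\varphi v\|_0\ge c\cA(S').
\]
By \eqref{EqOAmp}, $\ell_1(1/h)\ge ch^{C\eps}e^{2\mu_+S'}$. If $\sfp_1=0$ on $\Gamma$, the two norms are $O(1)$ and at least $c\sqrt{S'}$, so $\ell_1(1/h)\ge c\sqrt{S'}$.

Next take $\varphi_1\varphi v$, where $\varphi_1$ rises from $0$ to $1$ on $[-S',-S'+1]$. Now the $B_1$ term is $O(h^\infty)$, and $\|GP\varphi_1\varphi v\|_0\le C\cA(-S')$. So $\ell(1/h)\ge ce^{2\mu_+S'}$. If $\sfp_1=0$ on $\Gamma$, let $\varphi_1$ rise on $[-S',0]$ instead, with derivatives $O(1/S')$. Then $\|GP\varphi_1\varphi v\|_0\le C/\sqrt{S'}$ and $\|B_0\varphi_1\varphi v\|_0\ge c\sqrt{S'}$, so $\ell(1/h)\ge cS'$.

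Letting $\vartheta\to\frac12$ and $\eps\to0$ finishes the proof.
\end{proof}

For the following two examples, let $M=\R_t\times\mathbb T^2_{x,z}$, and suppose that near $x=0$
\[
 P=D_t+xD_x-\tfrac i2+ia(t).
\]
Denote the momenta by $(\sigma,\xi,\zeta)$. Then (P.1)--(P.3) hold at $\Gamma=\{x=\xi=\sigma=0\}$, with $\rh=|\zeta|^{-1}$, $\phi^u=\rh\,\xi$, and $\phi^s=x$. We have $w^{u/s}=1$ and $\sfp_1=a$. We take $s=r=0$.

\begin{example}\label{ExRes}
Let $a=k+\frac12$ with $k\in\N_0$, so that (P.4) fails. Put
\[
 v=\varphi(t/T)\chi(x)x^ke^{i\lambda z},
\]
where $\varphi\in C_c^\infty((1,2))$, and $\chi=1$ on the projection of $\WF'(G)$. Then $\|B_1v\|=O(\lambda^{-\infty})\|v\|$ and $\|GPv\|=O(T^{-1}+\lambda^{-\infty})\|v\|$, while $\|B_0v\|\ge c\|v\|$. Letting $T\to\infty$ and then $\lambda\to\infty$ shows that \eqref{EqE} fails for all polynomial losses. The same is true on $\mathbb T^3$, with $\varphi=1$.
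\end{example}

\begin{example}\label{ExSlow}
Let $a=t^{-\alpha}$ with $0<\alpha<1$, so that $\sfp_1=0$ on $\Gamma$. Take $\chi\in C_c^\infty((1,2))$ and put
\[
 v=\varphi(t)\exp\Bigl(\frac{t^{1-\alpha}}{1-\alpha}-\frac t2\Bigr)\chi(\lambda^{1/2}e^{-t}x)\,e^{i\lambda z}.
\]
Then $Pv=0$ where $\varphi'=0$. Switch $\varphi$ on at a large fixed time, so that $B_1v=O(\lambda^{-\infty})$. Switch it off at $t=\frac12\log\lambda+O(1)$, after the support of $v$ has left that of $G$. We get $\|B_0v\|\ge\exp(cL(\lambda)^{1-\alpha})\|GPv\|$. So for $\alpha'<1$, the factor $b(L)$ in Theorem~\ref{ThmE}(2) is optimal up to the constant $C'$.
\end{example}

\section{Applications to wave equations on asymptotically Kerr spacetimes}\label{SK}

\begin{proof}[Proof of Theorem~\ref{ThmIKerr}]
All statements are local near the trapped set, so we may embed a neighborhood of its spatial projection into a closed manifold. We use two known facts.

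First, $\Box_g$ satisfies (P.1)--(P.3) near each of the two components of $\Gamma$, after a change of sign on one of them. Here $\rh=|\sigma|^{-1}$, with $\sigma$ the momentum dual to $t$. This is \cite[Proposition~4.1 and the proof of Theorem~4.3]{H}, where the invariant manifolds of the perturbed flow are constructed.

Second, the Kerr flow is $r$-normally hyperbolic for every $r$ \cite[\S3.2]{D2}. Hence its differential along $\Gamma$ grows subexponentially. A smooth time change preserves this property, so Theorem~\ref{ThmO} applies.

For part (1), let $q$ be the ratio of the volume density of $g$ to that of $g_0$. Since $\Box_g$ is symmetric with respect to the former, $\cD q=0$. In particular $\mu_+=0$, and (P.4) holds. Furthermore $H_p\sigma=-\pa_tp$, so $\sfH_p\log\rh=O(t^{-\alpha'})$. Thus \eqref{EqEHyp} holds with $\mu=0$. The estimates follow from Theorem~\ref{ThmE}(2), and their optimality from Theorem~\ref{ThmO}.

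For part (2), conjugation by $e^{\gamma t}$ multiplies the transport by $e^{\gamma t(\theta)}$. Here $t(\theta)$ is the coordinate time elapsed along an orbit segment of length $\theta$. By definition, $\nu_-$ and $\nu_+$ are the limits as $\theta\to\infty$ of the infimum and the supremum of $\theta/t(\theta)$ over $\Gamma$. So $\mu_+=\gamma/\nu_-$. If $\gamma\notin(k+\frac12)[\nu_-,\nu_+]$, then $e^{\gamma t(\theta)-(k+1/2)\theta}$ grows exponentially in one of the two directions. This verifies (P.4), and Theorems~\ref{ThmE}(1) and \ref{ThmO} apply.
\end{proof}

\begin{rmk}
For a Schwarzschild black hole of mass $\mathfrak m$, rotation invariant defining functions give $w^u/\sfH_pt=\nu_\pm=(3\sqrt3\,\mathfrak m)^{-1}$ on $\Gamma$. So only the discrete set of weights $\gamma=(k+\frac12)\nu_\pm$ is excluded. For all other $\gamma>0$, and for $\alpha>1$ and $r\le0$, Theorem~\ref{ThmE}(2) shows that the optimal loss of $3\sqrt3\,\mathfrak m\gamma$ derivatives is attained.
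\end{rmk}

\end{document}
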